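# Island and lake sizes at a diffusion front: exact exponents for gradient percolation and the exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size distribution of the islands that form when hard-core particles diffuse out of a half-filled plane. On the square and triangular lattices, the mean number of islands of each size agrees with that of independent gradient percolation up to a factor $1+O(t^{-c})$ and an error smaller than every power of the time $t$. This follows from a general theorem: from any initial state, the planar exclusion process is nearly a product measure on sets of up to $t^{1-o(1)}$ sites. On the triangular lattice we prove that the island size exponent is $223/91$, that the cut-off size is $s_c=t^{13/24+o(1)}$, and that the largest island is of order $s_c\log t$. For a nonlinear gradient of power $b$ the exponent is $187/91+36/(91b)$. The tail beyond the cut-off changes from exponential to stretched exponential at $b=36/43$.

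## I. Introduction

Two solids in contact exchange atoms, and a mixed layer grows between them. Each species leaves finite clusters inside the other. Those of the occupied phase are called islands, and those of the vacant phase lakes.

Sapoval, Rosso and Gouyet [1] modelled this layer by discarding all correlations. In their gradient percolation, sites are occupied independently according to the density profile. Nolin proved the predicted exponents of the front for this model [2], and also for particles that diffuse without exclusion [3]. Gastner and Oborny [4] extended the scaling laws of the front to profiles with $|p-p_c|\propto|x|^b$.

Manna [5] measured the island sizes on the square lattice. He found a power law with exponent $\tau\approx2.45$, both in gradient percolation and in a true hard-core lattice gas, and he could not exclude the value $5/2$. For nonlinear profiles he proposed empirical fits for $\tau(b)$. A value can be guessed by integrating the scaling form of the cluster numbers over $p$, which is Sornette's "sweeping of an instability" [6] and gives $187/91+36/91$. This guess ignores both the geometry of the largest islands and the long-range correlations of the lattice gas.

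Do the diffusing particles have the same islands as the static model, and what exactly is their distribution? We answer both questions with proofs. Section II gives the power law in the static model, and Section III the tail and the largest island. Section IV treats the lattice gas. Section V discusses nonlinear gradients, and Section VI is a summary.

## II. Islands in gradient site percolation

### A. The model and the result

The sites are $z=(x,y)\in\mathbb Z^2$, joined as the square lattice or, with the diagonals $(1,1)$ added, as the triangular lattice. Vacant paths use the matching lattice. The diameter of a set is the larger of the numbers of rows and columns it spans, and $\Lambda_r=[-r,r]^2$. An island is a finite occupied cluster. It is surrounded by a vacant circuit within distance one of it.

Sites are occupied independently with a non-increasing probability $p(x)$. We fix $a,b>0$, take $\ell$ large, and assume for integers $x\ge1$ that

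$$
\frac{\min(1,x/\ell)^b}{a}\le p(-x)-p_c,\ \ p_c-p(x)\le a(x/\ell)^b,\qquad p(x),\ 1-p(-x)\le ae^{-x/\ell}.\tag{1}
$$

This covers the linear, error-function and nonlinear profiles. The constants $c,C>0$ do not depend on $\ell$, and $f\asymp g$ means $cg\le f\le Cg$. Lengths are rounded to integers where needed.

Let $n(s)$ be the mean number of islands with $s$ sites whose lowest row is $y=0$, and let $N(s)=\sum_{k\ge s}n(k)$. The size distribution is $D(s)=n(s)/N(1)$.

Let $\pi(r)$ and $\pi_4(r)$ be the critical one-arm and alternating four-arm probabilities. Put $m(r)=r^2\pi(r)$ and $\delta(r)=1/(r^2\pi_4(r))$. Changing them by bounded factors, we take $m$ and $\delta$ continuous and strictly monotone, with $m(1)=\delta(1)=1$. We use the following known facts about homogeneous percolation [7,8]. For $r\le R$,

$$
c(r/R)^C\le\frac{\delta(R)}{\delta(r)}\le C(r/R)^c,\qquad c(r/R)^{1/2}\le\frac{\pi(R)}{\pi(r)}\le C(r/R)^c.\tag{2}
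$$

For each fixed $K$:

* **(P1)** Let $r$ be large and $|p-p_c|\le K\delta(r)$. Rectangles with sides in $[r/K,Kr]$ have crossings of either colour with probability at least $c$, and $P_p(0\leftrightarrow\partial\Lambda_r)\asymp\pi(r)$. If also $p\ge p_c+\delta(r)/K$, then $P_p(0\leftrightarrow\infty)\asymp\pi(r)$.
* **(P2)** If $p\le p_c-\delta(r)/K$, an occupied path of diameter at least $R$ meets $\Lambda_R$ with probability at most $Ce^{-cR/r}$. The same holds for vacant paths if $p\ge p_c+\delta(r)/K$.

On the triangular lattice, uniformly as $R/r\to\infty$ [9],

$$
\pi(R)/\pi(r)=(r/R)^{5/48+o(1)},\qquad\delta(R)/\delta(r)=(r/R)^{3/4+o(1)}.\tag{3}
$$

Define $W(r)=\ell\,\delta(r)^{1/b}$, the half-width of the band that looks critical at scale $r$. Define $w$ by $W(w)=w$, and put $s_c=m(w)$. By (2), $\ell^c\le w\le\ell^{1-c}$. The local correlation length is $\xi(u)=W^{-1}(u)$ for $u\le\ell$, and $\xi(u)=1$ for $u>\ell$.

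**Theorem 1.** *On both lattices, uniformly in $1\le r\le w$,*

$$
N(m(r))\asymp W(r)/r^2.\tag{4}
$$

*On the triangular lattice, $s_c=\ell^{\alpha+o(1)}$ and $N(s)/N(1)=s^{1-\tau+o(1)}$ as $s\to\infty$, uniformly for $s\le s_c$. The exponents are*

$$
\tau=\frac{187}{91}+\frac{36}{91b},\qquad\alpha=\frac{91b}{48b+36}.\tag{5}
$$

For a large fixed $K$ and $s\le s_c/K$, (4) also gives $N(s)-N(Ks)\asymp N(s)$. Thus $\tau$ is the exponent of the logarithmically binned distribution, which is the quantity measured in [5].

### B. Four estimates

Call a path *stray* if it is occupied and lies in $x>0$, or vacant and lies in $x<0$. We will often use one observation.

**(O)** If an island of diameter at least $R$ has a site $z$ with $|x|\ge u+R$, then there is a stray path of diameter at least $R$ in $\{|x|\ge u\}$, within $R$ rows of $z$.

On the right, follow the island from $z$. On the left, follow the surrounding circuit from a point of the same row further to the left.

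**Lemma 1.** *A given box of side at most $KR$ contains a stray path of diameter at least $R/K$ lying in $\{|x|\ge u\}$ with probability at most*

$$
C\exp(-cR/\xi(u)-cu/\ell).
$$

*If $u\ge R\ge w$, the same bound holds with the box replaced by the strip $|y|\le3R$.*

*Proof.* By (1), (P2) and monotonicity, the probability for a box is at most $Ce^{-cR/\xi(u)}$. For $u>\ell$ it is also at most $CR^2e^{-u/\ell}$, and we take the geometric mean of the two bounds.

For the strip, sum over boxes at distances $u+iR$. By (2), those within distance $\ell$ give at most $C(u/R)e^{-cR/\xi(u)}$, and $u/R\le C(R/\xi(u))^C$. The others give at most $C\ell e^{-cR-cu/\ell}$, and $\ell\le R^C$. Both prefactors can be absorbed. ∎

Let $V(Q,r)$ be the number of sites of $Q$ in occupied clusters of diameter at least $r/2$. It depends only on the sites within distance $r$ of $Q$. The next bound is of the type found in [10].

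**Lemma 2.** *Suppose that $Q$ is covered by $n$ squares of a grid of side $r$, and that $p\le p_c+K\delta(r)$ within distance $r$ of $Q$. Then $Ee^{cV(Q,r)/m(r)}\le e^{Cn}$.*

*Proof.* By finite-range dependence and Hölder's inequality, it suffices to treat one square. Take $k\ge2$ distinct sites in it, and let $d_i$ be the distance from the $i$th to the nearest other one. Arms in disjoint boxes show that all $k$ sites are counted with probability at most $\prod_iC\pi(d_i)$.

There are at most $k^k$ nearest-neighbour maps. If ties are broken by index, all their cycles have length two. For each map, sum over the positions, leaves first. By (2), a site outside a cycle contributes at most $Cm(r)$, and a cycle contributes at most $Cm(r)^2$. So the $k$th factorial moment of $V$ is at most $(Ckm(r))^k$, which also holds for $k=1$. The claim follows. ∎

Call a rectangle *inverted* if it has an occupied top–bottom crossing that is not joined, inside the rectangle, to its left side. The next lemma is a variant of Nolin's argument for the uniqueness of the front [2].

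**Lemma 3.** *Let $R\ge w$. If an island of diameter greater than $5R$ meets the strip $|y|\le R$, then one of the following occurs:*

1. *There is a stray path of diameter at least $R$ in $\{|x|\ge R,\ |y|\le3R\}$.*
2. *One of $[-2R,2R]\times[R,2R]$ and $[-2R,2R]\times[-2R,-R]$ is inverted.*

*Each event has probability at most $Ce^{-cR/w}$.*

*Proof.* If the island has a site with $|x|\ge2R$ and $|y|\le2R$, then (O) gives the first event, which Lemma 1 bounds. Otherwise the island leaves the strip $|y|\le2R$. It then crosses one of the rectangles without touching its left side.

Every horizontal slice of an inverted rectangle is inverted, and disjoint slices are independent. It therefore suffices to show that $[-2R,2R]\times[0,w]$ is not inverted with probability at least $c$.

Let $\mathcal O$ be the set of occupied sites joined to the left side of this slice. Let $E_1$ be the event that $\mathcal O$ contains a top–bottom crossing of $[-2w,-w]\times[0,w]$. Let $E_2$ be the event that $[-2w,2R]\times[0,w]$ has a vacant left–right crossing.

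For a large fixed $j_0$, Lemma 1 excludes stray paths of diameter at least $w$ in the part $|x|\ge j_0w$ of the slice, with probability at least $1/2$. By duality this supplies the required horizontal crossings far from the axis. Near the axis we use (P1), and we glue the pieces by the FKG inequality. Hence $P(E_1),P(E_2)\ge c$.

On $E_1$, every occupied top–bottom crossing that avoids $\mathcal O$ lies in $x\ge-2w$. Given $\mathcal O$, such a crossing uses only unexplored sites. Its conditional probability is therefore at most $1-P(E_2)$. So the slice is not inverted with probability at least $P(E_1)P(E_2)$. ∎

Next divide the plane into blocks of rows, block $i$ being $iw\le y<(i+1)w$. For $j\ge1$ put

$$
\xi_j=\xi(jw),\qquad g_j=w/\xi_j,\qquad\mu_j=\pi(\xi_j)/\pi(w).
$$

By (2), $g_j$ and $\mu_j$ are at most $Cj^C$, and for $j\le\ell/w$ they are at least $cj^c$. We attach two variables to block $i$.

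* $J_i$ is the least $j\ge1$ for which $\{|x|\ge jw,\ |y-iw|\le2w\}$ contains no stray path of diameter at least $w$.
* $U_i$ is the supremum of $\big(V(Q,\xi_j)/s_c-C_0d\mu_j\big)_+$. Here $j\ge1$, and $Q$ ranges over the unions of $d\ge1$ consecutive $w\times w$ grid squares of block $i$ lying in $|x|\le(j+1)w$. The constant $C_0$ is large.

Both variables depend only on the rows $|y-iw|\le2w$. By (O), islands of diameter greater than $w$ meet block $i$ only in $|x|<(J_i+1)w$. Let $M$ be the total size of the islands of diameter greater than $w$ that meet block $0$.

**Lemma 4.** *We have $Ee^{c(g_{J_i}+U_i)}\le C$ and $EM^2\le Cs_c^2$.*

*Proof.* Lemma 1 gives $P(J_i>j)\le Ce^{-cg_j-cjw/\ell}$. Hence $g_{J_i}$ has a bounded exponential moment. Since $g_j=w\ge\ell^c$ for $j>\ell/w$, every moment of $J_i\mu_{J_i}$ is bounded too.

A set $Q$ as above is covered by $Cdg_j^2$ squares of side $\xi_j$. Also $m(\xi_j)\le s_c$ and $g_j^2m(\xi_j)=\mu_js_c$. Lemma 2 and Jensen's inequality give $Ee^{cV(Q,\xi_j)/s_c}\le e^{Cd\mu_j}$. For $j>\ell/w$ we have $V\le dw^2=d\mu_js_c$, so these $j$ do not contribute to $U_i$. For large $C_0$, therefore,

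$$
Ee^{cU_i}\le1+C\sum_{j\le\ell/w}j^2e^{-\mu_j}\le C.
$$

Block $i$ contributes at most $s_c(CJ_i\mu_{J_i}+U_i)$ to $M$. By Lemma 3 it contributes at all only with probability at most $Ce^{-c|i|}$. The Minkowski and Cauchy–Schwarz inequalities now bound $EM^2$. ∎

### C. Proof of Theorem 1

*Upper bound.* Fix $R=2^{-i}w\ge1$, and consider islands with diameter in $(R/2,R]$. Tile a horizontal strip by boxes $Q$ of side $R$, and assign each island to the box containing the leftmost site of its lowest row. Let $Q^+$ be the concentric box five times as large, and let $u$ be its distance from the axis.

Put $r=\min(R,\xi(u))$ and $V=V(Q^+,r)$. If $u>W(R)$, let $F$ be the event that $Q^+$ contains a stray path of diameter at least $R/2$. Otherwise let $F$ be the sure event. At most $(V/s)\mathbf 1\{F,\,V\ge s\}$ of our islands with at least $s$ sites are assigned to $Q$.

We claim that

$$
P(F,\,V\ge v)\le C\exp\big(-cv/m(R)-cR/r-cu/\ell\big).\tag{6}
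$$

If $v\ge C_1R^2\pi(r)$ with $C_1$ large, Lemma 2 gives $P(V\ge v)\le e^{-cv/m(R)}$. Otherwise $v/m(R)\le CR/r$ by (2), and Lemma 1 gives $P(F)\le Ce^{-cv/m(R)}$. In both cases, taking the geometric mean with the bound of Lemma 1 proves (6).

By (2), the sum of $e^{-cR/r-cu/\ell}$ over the boxes of the strip is at most $CW(R)/R$. Integrating (6) and dividing by the height $R$, we find that these islands contribute to $N(s)$ at most

$$
C\,\frac{W(R)\pi(R)}{s}\,e^{-cs/m(R)}.\tag{7}
$$

By Lemma 4, islands of diameter greater than $w$ contribute at most $EM/(ws)\le CW(w)\pi(w)/s$.

Now let $s=m(r)$ with $r\le w$. By (2), the terms (7) decrease geometrically as $R$ moves away from $r$ in either direction. The total is at most $CW(r)\pi(r)/s=CW(r)/r^2$.

*Lower bound.* Say that $\Lambda_{2R}$ is a *seed of size $v$* if $\Lambda_{2R}\setminus\Lambda_R$ contains an occupied circuit, and at least $v$ sites of $\Lambda_R$ are joined to $\partial\Lambda_{2R}$. These sites then lie in one cluster.

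Suppose that on the box either $p\ge p_c-K\delta(R)$ and $r=R$, or $p\ge p_c+\delta(r)/K$ and $r\le R$, with $r$ large. Then a seed of size $cR^2\pi(r)$ has probability at least $c$. Indeed, by monotonicity we may take $p$ equal to its lower bound. Then (P1) bounds the mean number of joined sites from below, and Lemma 2 bounds its second moment. The Paley–Zygmund and FKG inequalities finish the argument.

For large $R\le w$, place $cW(R)/R$ disjoint translates of $\Lambda_{3R}$ side by side, with centres in $|x|\le W(R)$. With probability at least $c$, each contains a seed and a vacant circuit around it. Thus $N(cm(R))\ge cW(R)/R^2$. Taking $R=K_1r$ proves (4) for large $r\le w/K_1$. Bounded $r$ follows by monotonicity of $N$.

For the remaining $r$ we build a *chain*. Place $T$ seeds of size $cs_c$ in the translates of $\Lambda_{2w}$ centred at $(0,5iw)$, $0\le i<T$. Join them by an occupied vertical crossing of $[-w,w]\times[-2w,5Tw]$. Surround all this by a vacant circuit in a frame of width $w$. By (P1) and FKG the chain has probability at least $e^{-CT}$. Hence

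$$
N(cTs_c)\ge e^{-CT}/(CTw).\tag{8}
$$

A large fixed $T$ gives $N(s_c)\ge c/w$, which completes (4).

Finally, (3) gives $m(r)=r^{91/48+o(1)}$, $W(r)/\ell=r^{-3/(4b)+o(1)}$ and $w=\ell^{4b/(4b+3)+o(1)}$. Substituting these into (4) yields (5). ∎

## III. Islands beyond the cut-off size

A very large island can form in two ways. It can stretch along the front, or it can be a compact piece cut out of the occupied side. Which is cheaper depends on $b$. Put

$$
\zeta=\min\Big(1,\ \frac{36+48b}{72+5b}\Big).
$$

Let $S$ be the size of the largest island with lowest row in $[0,L)$, where $\ell\le L\le\ell^K$.

**Theorem 2.** *On the triangular lattice, uniformly for $k\le\ell/w$ as $k\to\infty$,*

$$
wN(ks_c)=\exp\big(-k^{\zeta+o(1)}\big).
$$

*With probability tending to one, $S=s_c(\log\ell)^{1/\zeta+o(1)}$.*

*If $b>36/43$, then $ce^{-Ck}\le wN(ks_c)\le Ce^{-ck}$ for $1\le k\le\ell/w$, and $S\asymp s_c\log\ell$ with probability tending to one.*

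*Proof.* By (3), for $j\le\ell/w$,

$$
g_j=j^{4b/3+o(1)},\qquad\mu_j=j^{5b/36+o(1)}.\tag{9}
$$

*Upper bound.* Let $1\le T\le\ell/w$, and let $h$ be the least integer with $hg_h\ge T$. Outside an event of probability $Ce^{-cT}$, the following all hold.

1. Every island meeting block $0$ has diameter at most $5Tw$, by Lemma 3.
2. $\sum_{|i|\le6T}(g_{J_i}+U_i)\le CT$, by Lemma 4 and finite-range dependence.
3. There is no stray path of diameter at least $hw$ in $\{|x|\ge hw,\ |y|\le9Tw\}$. By Lemma 1 this fails with probability at most $CTe^{-chg_h}$.

Take an island of diameter greater than $w$ that meets block $0$. By item 3 and (O), it either has diameter less than $hw$ or lies in $|x|<2hw$. In both cases it spans at most $4hw$ columns. So it has at most $s_c\big(C\min(h,J_i)\mu_{J_i}+U_i\big)$ sites in block $i$.

By (2), $\mu_j/g_j$ is non-increasing up to a constant factor. Summing over the blocks and using item 2, the island has at most $Cs_c\Phi(T)$ sites, where

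$$
\Phi(T)=T\max_{j\le h}\frac{j\mu_j}{g_j}.
$$

By (9), $j\mu_j/g_j=j^{1-43b/36+o(1)}$ and $h=T^{3/(3+4b)+o(1)}$. Therefore $\Phi(T)\le CT$ if $b>36/43$, and $\Phi(T)=T^{1/\zeta+o(1)}$ for every $b$.

Choose $T$ so that $C\Phi(T)<k$. By Lemma 4 and the Cauchy–Schwarz inequality, islands of diameter greater than $w$ contribute at most $Ce^{-cT/2}/w$ to $N(ks_c)$. By (7), the others contribute at most $Ce^{-ck}/w$.

*Lower bound.* For $b\ge36/43$ use (8). For smaller $b$, let $R=hw=o(\ell)$, and centre $\Lambda_{3R}$ at $(-4R,0)$. On this box $p-p_c\asymp\delta(\xi_h)$. A seed of size $ch^2\mu_hs_c$ therefore has probability at least $c$.

A vacant circuit around the seed can be glued from $Chg_h$ crossings at scale $\xi_h$, so it has probability at least $e^{-Chg_h}$. By (9), we obtain the size $ks_c$ with $k=h^{2+5b/36+o(1)}$ at the cost $hg_h=h^{1+4b/3+o(1)}=k^{\zeta+o(1)}$.

*The largest island.* The upper bound follows from $P(S\ge s)\le LN(s)$. For the lower bound, fix a small $\epsilon>0$, and tune the relevant construction to have probability at least $\ell^{-\epsilon}$. It occupies a rectangle with sides at most $w(\log\ell)^C$. Stack $\ell^{2\epsilon}$ disjoint copies along the front. They fit because $w\le\ell^{1-c}$, and one of them succeeds with probability tending to one. ∎

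For a linear gradient the largest island thus has $\ell^{13/12+o(1)}$ sites, whereas the exponent fitted in [5] is $1.214$. The logarithm suggests a reason: the local slope of $\ell^{13/12}\log\ell$ is $13/12+1/\log\ell$, which is $1.21$ at $\ell=2048$.

## IV. Islands in the diffusing lattice gas

Now let the contents of the two ends of every edge be exchanged at rate one. This is the symmetric exclusion process $\eta_t$. Start it from a deterministic configuration $\eta_0$, and write $P_t$ for its law at time $t$. Let $Q_t$ be the product measure with the same densities $\rho_t(z)=E\eta_t(z)$. A quantity is *negligible* if it is $O(t^{-A})$ for every $A$, uniformly in all other choices.

### A. Independence on large sets

**Theorem 3.** *On either lattice, let $\eta_0$ be arbitrary and $t$ large. Let $B$ be a finite set on which $\kappa\le\rho_t\le1-\kappa$, and suppose that*

$$
\Theta=\kappa^{-1}(|B|/t)^{1/2}(\log t)^8\le1.
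$$

*Then, for every event $E$ determined by the sites of $B$,*

$$
|P_t(E)-Q_t(E)|\le\Theta\,Q_t(E)+\text{a negligible term}.
$$

Closeness in total variation on mesoscopic boxes has been obtained for a stationary reaction–diffusion model by relative entropy [11]. Chen [12] studies the density of the exclusion process on a torus near its mixing time. Here the initial state may be a sharp step, and the error is relative, so rare events are controlled as well.

The proof uses two known devices. One is to condition on the trajectories of the other particles, as Morris does [13]. The other is to express an $\ell^2$ norm through two coupled walks, as for the averaging process [14].

We need the following standard facts [15,16].

* **Duality.** Let $X^z$ be the stirring trajectory started at $z$. Then $(\eta_t(z))_z$ has the law of $(\eta_0(X_t^z))_z$.
* **Liggett's inequality.** The probability that a finite set is fully occupied, or fully vacant, is at most its value under $Q_t$.
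* **Smoothness.** For neighbours $v,v'$, we have $|\rho_u(v)-\rho_u(v')|\le C(1+u)^{-1/2}$.
* **Planar walks.** A walk started within distance $r\ge2$ of the origin hits it by time $r^2$ with probability at least $c/\log r$. A walk started next to the origin avoids it up to time $t$ with probability at least $c/\log t$.

**Lemma 5.** *Let $\mathcal A$ be finite and $z\notin\mathcal A$. Suppose that $\mathcal A\cup\{z\}$ avoids a coset $\Gamma$ of $k\mathbb Z^2$, where $2\le k\le2\sqrt t$. Outside an event of negligible probability,*

$$
\big|P(\eta_t(z)=1\mid\eta_t\text{ on }\mathcal A)-\rho_t(z)\big|\le Ck(\log t)^6/\sqrt t.
$$

*Proof.* Put three independent rate-one clocks on every edge. Stir the walkers started in $\mathcal A$ with the first clocks, and let $\mathcal A_u$ be their positions at time $u$. Extend this to a stirring process of all sites, using the second clock on every edge that does not touch $\mathcal A_u$. Let $X$ be the trajectory from $z$. Using the third clocks in place of the second gives another trajectory $X'$ from $z$.

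Let $\mathcal F_u$ be generated by the first clocks up to time $u$. Given $\mathcal F_t$, the paths $X$ and $X'$ are independent and identically distributed. Put $q_u(v)=P(X_u=v\mid\mathcal F_u)$. Then

$$
I:=\int_0^t\|q_u\|_2^2\,du=E[\mathcal T\mid\mathcal F_t],
$$

where $\mathcal T$ is the total time in $[0,t]$ during which $X=X'$.

*Step 1: there are few periods of coincidence.* While $X\ne X'$, no clock moves both of them. So $X'-X$ is then a simple random walk of doubled rate. Each separation lasts longer than $t$ with conditional probability at least $c/\log t$. Outside a negligible event, at most $(\log t)^3$ periods of coincidence begin before time $t$.

*Step 2: each period is short.* Consider the walkers started on $\Gamma$, in the stirring process that defines $X$. They never lie in $\mathcal A_u$.

Let $r=k\lceil\log t\rceil$. Every translate of $\Lambda_r$ contains at least $(\log t)^2$ points of $\Gamma$. By translation invariance of the walk, it contains at least as many $\Gamma$-walkers on average at every time. By Liggett's inequality, it contains none with probability at most $e^{-(\log t)^2}$.

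The walk $X$ stays within distance $t^2$ of $z$ outside a negligible event. A union bound then shows that, outside a negligible event, some $\Gamma$-walker is within distance $r$ of $X$ at each of the times $2jr^2\le t$.

Until this walker is adjacent to $X$, their difference is a simple random walk. They therefore become adjacent within time $r^2$ with probability at least $c/\log t$. Then, with probability at least $c$, the third clock on the edge between them rings within unit time, before any other clock at its endpoints. This separates $X'$ from $X$ if they were still together.

By the Markov property and a union bound, all periods of coincidence are shorter than $Cr^2(\log t)^3$ outside a negligible event. With Step 1, $P(\mathcal T>H/2)$ is negligible for $H=Ck^2(\log t)^8$. Since $I\le H/2+tP(\mathcal T>H/2\mid\mathcal F_t)$, Markov's inequality shows that $P(I\ge H)$ is negligible.

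*Step 3: a martingale.* The process

$$
Z_u=E[\eta_0(X_t)\mid\mathcal F_u]=\sum_vq_u(v)\rho_{t-u}(v)
$$

is a martingale of finite variation, with $Z_0=\rho_t(z)$. Between the moves of $\mathcal A_u$, the vector $q_u$ solves the heat equation on the complement of $\mathcal A_u$. When a walker moves from $v'\in\mathcal A_u$ to a free neighbour $v$, the mass $q_{u-}(v)$ is carried to $v'$. Hence $\|q_u\|_2$ is non-increasing. Each such move has rate one and changes $Z$ by

$$
q_{u-}(v)\big(\rho_{t-u}(v')-\rho_{t-u}(v)\big).
$$

Stop when $\int_0^u\|q\|_2^2$ reaches $H$. Until then, monotonicity gives $\|q_{u-}\|_2^2\le2H/(1+u)$. By the smoothness bound, the jumps of the stopped martingale are at most $C\sqrt{H/t}$. Its predictable quadratic variation is at most

$$
\int_0^t\frac{CH\,du}{(1+u)(1+t-u)}\le\frac{CH\log t}{t}.
$$

A martingale with jumps at most $\Delta$ and predictable variation at most $\sigma^2$ deviates by $\lambda$ with probability at most $2\exp(-\lambda^2/(2\sigma^2+2\Delta\lambda))$ [17]. So $|Z_t-\rho_t(z)|\le(\log t)^2\sqrt{H/t}$ outside a negligible event $\mathcal B$.

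The variables $\eta_0(X_t^v)$, $v\in\mathcal A$, are $\mathcal F_t$-measurable. By Markov's inequality, the conditional probability of $\mathcal B$ given these variables is at most $t^{-1/2}$ outside a negligible event. Conditioning $Z_t$ on them and using duality proves the lemma. ∎

*Proof of Theorem 3.* Let $\Gamma_0=\mathbb Z^2$. Among the four cosets of $2^{j+1}\mathbb Z^2$ inside $\Gamma_j$, let $\Gamma_{j+1}$ be one with the fewest points of $B$. Then $|B\cap\Gamma_j|\le4^{-j}|B|$.

List the sites $z_1,z_2,\dots$ of $B$ by taking those in $\Gamma_0\setminus\Gamma_1$ first, then those in $\Gamma_1\setminus\Gamma_2$, and so on. Write $\eta_i$ and $\rho_i$ for the occupation and the density at $z_i$, and let $f_i=P_t(\eta_i=1\mid\eta_1,\dots,\eta_{i-1})$.

If $z_i\in\Gamma_j\setminus\Gamma_{j+1}$, Lemma 5 applies with $\Gamma=\Gamma_{j+1}$. Hence, outside a negligible event, all $i$ satisfy

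$$
|f_i-\rho_i|\le\epsilon_i:=C2^j(\log t)^6/\sqrt t.
$$

Each level $j$ contributes at most $C|B|(\log t)^{12}/t$ to $\sum_i\epsilon_i^2$. Therefore

$$
\theta^2:=\sum_i(\epsilon_i/\kappa)^2\le C\kappa^{-2}|B|(\log t)^{13}/t.
$$

Truncate $f_i$ to the interval $[\rho_i-\epsilon_i,\rho_i+\epsilon_i]$, and call the result $\tilde f_i$. These conditional probabilities define a law $\tilde P$ at negligible total variation distance from $P_t$ on $B$. Its density is

$$
\frac{d\tilde P}{dQ_t}=\prod_i(1+\Delta_i),\qquad\Delta_i=\frac{(\tilde f_i-\rho_i)(\eta_i-\rho_i)}{\rho_i(1-\rho_i)},\qquad|\Delta_i|\le\frac{\epsilon_i}{\kappa}.
$$

Under $Q_t$ the $\Delta_i$ are martingale differences. Under $\tilde P$ their conditional means are non-negative and sum to at most $2\theta^2$. By Azuma's inequality, the density is $1+O(\theta\log t)$ outside a set that is negligible under both laws. Since $\theta\log t\le C\Theta/\sqrt{\log t}$, the theorem follows. ∎

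The range of $|B|$ is optimal up to logarithms. Start from a checkerboard, and let $B$ be a box of side $K\sqrt t$. The events $\{X_t^z\in B\}$ are negatively correlated [15], so the number of particles in $B$ has variance $O(Kt)$ under $P_t$. Under $Q_t$ it is asymptotically Gaussian with variance of order $K^2t$. The two laws therefore stay apart when $K$ is large.

### B. The island distribution

Take $\eta_0=\mathbf 1\{x\le0\}$. Move the origin to the column where $\rho_t$ is closest to $p_c$. The local limit theorem and an exponential Markov inequality show that $\rho_t$ satisfies (1) with $b=1$ and $\ell=\sqrt t$.

For a set $\mathcal S$ of sizes, let $n_t(\mathcal S)$ be the mean number, under $P_t$, of islands with size in $\mathcal S$ and lowest row $y=0$. Let $n_t^0(\mathcal S)$ be the same quantity under $Q_t$.

**Theorem 4.** *On both lattices, for every set $\mathcal S$, including a single size,*

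$$
|n_t(\mathcal S)-n_t^0(\mathcal S)|\le t^{-c}\,n_t^0(\mathcal S)+\text{a negligible term}.\tag{10}
$$

*In particular, Theorem 1 holds for the lattice gas. On the triangular lattice,*

$$
\tau=223/91,\qquad s_c=t^{13/24+o(1)},
$$

*and for $\sqrt t\le L\le t^K$ we have $S\asymp s_c\log t$ with probability tending to one.*

*Proof.* Choose $\gamma>0$ so small that $R:=wt^\gamma\le t^{1/2-4\gamma}$. Put $\kappa=t^{-\gamma}$ and $x_*=\sqrt t(\log t)^2$.

Call a box of side at most $20R$ *regular* if all its densities lie in $[\kappa,1-\kappa]$. In a regular box, Theorem 3 applies with $\Theta\le t^{-2\gamma}$. In any other such box, the smoothness bound shows that the densities are all at most $2\kappa$ or all at least $1-2\kappa$. There Liggett's inequality lets us count paths as we would under $Q_t$. Unless a law is named, the estimates below hold under both.

*Distant islands.* A site of an island with $x>x_*$ is occupied. A site of an island with $x<-x_*$ has a vacant site further left in its row. By (1), the expected number of such sites in row $0$ is negligible. So is the expected number of stray sites with $|x|>x_*$ and $|y|\le3R$.

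*Long islands.* We show that both events in Lemma 3 are negligible. The two rectangles are regular, so Theorem 3 transfers the bound $Ce^{-ct^\gamma}$ for inversion. The region for stray paths, restricted to $|x|\le x_*$, is covered by polynomially many boxes. In a regular box use Lemma 1 and Theorem 3. In any other box, path counting gives the bound $CR^2(C\kappa)^R$. Hence islands of diameter greater than $5R$ make a negligible contribution to both sides of (10).

*The remaining islands.* Let $E_{x,s}$ be the event that $(x,0)$ is the leftmost site in the lowest row of an island with $s$ sites and diameter at most $5R$. It is determined by the box of radius $6R$ about $(x,0)$. If that box is regular, Theorem 3 compares the two probabilities with relative error $t^{-2\gamma}$. Only polynomially many pairs $(x,s)$ are involved.

If the box is not regular, $E_{x,s}$ has probability at most $(C\kappa)^{\sqrt s}$. To see this, count occupied clusters of size $s$ when the density is small. When it is large, count surrounding vacant circuits, which have length at least $\sqrt s$. These boxes contribute at most $Cx_*(C\kappa)^{\sqrt s}$ for the size $s$.

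Given $A$, the sum of these contributions over $s>s_0(A)$ is $O(t^{-A})$. For $s\le s_0(A)$ we have $n_t^0(\{s\})\ge c_A\sqrt t$, because order $\sqrt t$ columns have density in $[1/4,3/4]$. The relative error for these sizes is thus $O(\kappa(\log t)^2)$. This proves (10).

The right side of (4) is at least $1/w$, so the negligible term does not affect it. The upper bound on $S$ follows from (10), Theorem 2 and a union bound. For the lower bound, the stacked chains in the proof of Theorem 2 occupy at most $t^{1-c}$ sites when $\epsilon$ is small, all with density near $p_c$. Theorem 3 applies to their union. ∎

On the triangular lattice, exchanging the two colours and mapping $z$ to $-z$ preserves the hypotheses. All the results therefore hold for lakes as well.

## V. Nonlinear gradient percolation

Theorem 1 gives the exponents for every $b>0$. The third scaling exponent of [5] is then

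$$
\beta=\alpha\tau=\frac{187b+36}{48b+36}.
$$

The table compares our triangular-lattice values with Manna's square-lattice measurements.

| $b$ | $\alpha$ exact | $\alpha$ in [5] | $\tau$ exact | $\tau$ in [5] | $\zeta$ exact |
|---|---|---|---|---|---|
| 1.75 | 1.327 | 1.321 | 2.281 | 2.28 | 1 |
| 1.50 | 1.264 | 1.268 | 2.319 | 2.325 | 1 |
| 1.25 | 1.185 | 1.19 | 2.371 | 2.39 | 1 |
| 1.00 | 1.083 | 1.08 | 2.451 | 2.45 | 1 |
| 0.75 | 0.948 | 0.95 | 2.582 | 2.59 | 0.950 |
| 0.50 | 0.758 | 0.75 | 2.846 | 2.83 | 0.805 |
| 0.25 | 0.474 | 0.50 | 3.637 | 3.80 | 0.655 |

His fit $\alpha=b/(0.528\,b+0.395)$ has the exact form, the coefficients being $48/91$ and $36/91$. His fits of $\beta$ and $\tau$ in terms of $\sqrt b$ should be replaced by the rational functions above. In particular, $\tau$ diverges only as $b\to0$.

The last column shows the transition of Theorem 2. For $b>36/43$, chains along the front attain the order of the largest island. For $b<36/43$, compact pieces of the occupied side are cheaper.

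## VI. Summary

We have proved that a hard-core lattice gas started from a step has the same island statistics as gradient percolation, size by size, on both the square and the triangular lattice. On both lattices, (4) gives the cumulative distribution up to constant factors in terms of critical arm probabilities.

On the triangular lattice the exponent for the lattice gas is $223/91=2.4505\ldots$, which excludes $5/2$. The cut-off exponent is $13/24$, to be compared with the measured $0.55$. We have also found the order of the largest island, the exponents for all nonlinear profiles, and a change in the tail at $b=36/43$.

The power laws are proved for cumulative and binned distributions, not as asymptotics for a single size. Their numerical values carry over to the square lattice whenever (3) holds there, which we have not proved.
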